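\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\mA}{\mathcal A}
\newcommand{\mH}{\mathcal H}
\newcommand{\mP}{\mathcal P}
\newcommand{\mR}{\mathcal R}
\newcommand{\eps}{\epsilon}
\newcommand{\Zc}{Z^1_{\mathrm c}(\mA_K)}
\newcommand{\Zf}{Z^1_{\mathrm{c,f}}(\mA_K)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Conjugate charges from three regions:\\ a short proof in covariant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a net of von Neumann algebras over a poset of localization regions,
Ciolli, Ruzzi and Vasselli proved that covariant charge transporters with finite statistics have conjugates.
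We give a short, self-contained proof in which the conjugate is written down directly:
between causally disjoint regions, it is the reversed transporter compressed by one local operator at each end.
A single identity, involving three mutually disjoint regions, yields its cocycle law and both conjugate equations.
The proof needs no decomposition into irreducibles, no determinant object and no separate theory of simple sectors.
It also dispenses with factoriality of the global algebra.

\medskip\noindent
{\bf Mathematics Subject Classification.} 81T05, 81T20\\
{\bf Keywords.} Superselection sectors, net cohomology, charge conjugation.
\end{abstract}

\section{Introduction}

A charge with finite statistics always comes with an anticharge.
This is one of the main findings of Doplicher, Haag and Roberts (DHR) \cite{DHR71,DHR74},
for whom charges are endomorphisms of the observable algebra localized in double cones.
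Roberts \cite{Rob76,Rob90} recast the theory in terms of the unitaries $X_{ab}$
that carry a charge from a region $b$ to a region $a$. They obey the cocycle law
\begin{equation}\label{i:1}
X_{ca}X_{ab}=X_{cb}\,,
\end{equation}
and are the standard tool in curved spacetimes, where the regions need not form a directed set \cite{GLRV01,Ruz05}.

\medskip

Other physical situations call for other regions, such as spacelike cones \cite{BF82} or hypercones \cite{BR14}.
Ciolli, Ruzzi and Vasselli \cite{CRV24} treat these families together, as instances of an abstract poset,
and incorporate the spacetime symmetries through the notion of covariant 1-cocycle.
Their main theorem says that the category of covariant 1-cocycles with finite statistics has conjugates.

Their proof, like that of \cite{Ruz05}, follows the DHR route.
One decomposes $X$ into irreducibles and classifies their statistics.
For an irreducible $X$ of dimension $d$, one shows that the top (anti)symmetric power $L$, the determinant, is a simple object.
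One then proves that simple objects are invertible, and finally locates the conjugate of $X$ inside $\bar L\otimes X^{\otimes(d-1)}$.
The inversion of simple objects is carried out in \cite{CRV24}; the other steps are quoted from \cite{DHR71,Rob90,Ruz05}.
The other constructions of conjugates that we know need further input,
for instance spacetime covariance and modular theory \cite{GL92}, or entropic axioms on a spin system \cite{KO26}.
Among recent works on posets, \cite{BBC25} constructs braided tensor structures,
and \cite{CRV26} adds continuity and non-trivial topology to covariant cohomology.

\medskip

We simplify the proof in two respects.

\textit{First}, we replace the DHR route by a formula.
An anticharge moving from $b$ to $a$ ought to be a charge moving from $a$ to $b$.
The obstacle is that reversed transporters get multiplied in the order opposite to \eqref{i:1}.
We show that finite statistics provides operators $q_a$, localized in $a$, which repair this:
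\begin{equation}\label{i:2}
q_a^*\,X_{ab}X_{ca}\,q_a=\pm X_{cb}
\end{equation}
for mutually causally disjoint $a,b,c$, the sign being that of the Bose--Fermi alternative. It follows in two lines that
\begin{equation}\label{i:3}
\bar X_{ab}:=\pm\, q_b^*\,X_{ba}\,q_a\,,\qquad a\perp b\,,
\end{equation}
obeys the cocycle law. The $q_a$ can be adjusted to make $\bar X_{ab}$ unitary, and then they themselves solve the conjugate equations.

\textit{Secondly}, we derive the tensor product and the permutation symmetry from closed formulas in three disjoint regions.
The symmetry group enters none of these computations, since covariance follows from naturality and uniqueness.
As a result, the proof quotes no result of superselection theory.

\medskip

Several ingredients are borrowed.
For a simple cocycle one may take $q_a=1$, and \eqref{i:3} then amounts to the formula for the conjugate of a simple cocycle in \cite{CRV24}, which was our starting point.
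The operators $q_a$ come from the DHR recursion for (anti)symmetrizers \cite{DHR71},
which also underlies the special objects of Doplicher and Roberts \cite{DR89}.
Our expression for the symmetry is the usual one, rewritten as a commutator of transporters;
it is the analogue of the hopping algebra of Levin and Wen \cite{LW03}.
The last step uses standard arguments on conjugates \cite{LR97} and on equivariant objects \cite{EGNO15}, which we spell out.
What we believe to be new is the use of \eqref{i:2} and \eqref{i:3} for arbitrary finite statistics.

\medskip

The hypotheses are fixed in \S\ref{obs}.
In \S\ref{coc} we set up the category and prove the main result, Theorem \ref{main};
a reader who knows the symmetric tensor structure needs only Lemma \ref{glue} and \S\ref{con},
together with formulas \eqref{t:3} and \eqref{s:1}.
Some comments are collected in \S\ref{concl}.

\section{The observable net}\label{obs}

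We work in the setting of \cite{CRV24}, retaining only the assumptions that the proof uses.

\subsection{The set of indices}

Let $(K,\subseteq)$ be a non-empty poset, with a relation $\subset$ of proper inclusion that implies $\subseteq$.
Causal disjointness is a symmetric relation $\perp$ such that $\hat o\subseteq o\perp a$ implies $\hat o\perp a$,
and $o^\perp:=\{a\in K : a\perp o\}$.
A group $\mP$ acts on $K$ and preserves $\subseteq$ and $\perp$.
We call three mutually causally disjoint elements of $K$ a \emph{triad}.

A \emph{1-simplex} from $b$ to $a$ with \emph{support} $o$ is a triple $(a,b;o)$ with $a,b\subseteq o$.
A \emph{2-simplex} consists of three 1-simplices
\begin{equation}\label{2simplex}
(a,b;o_0)\,,\qquad (a,c;o_1)\,,\qquad (b,c;o_2)
\end{equation}
and a support containing $o_0,o_1,o_2$.
A \emph{path} is a finite chain of consecutive 1-simplices.
\emph{Homotopy} of paths is generated by exchanging the middle 1-simplex in \eqref{2simplex} with the chain formed by the other two.
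We assume:
\begin{itemize}
\item[\textbf{G1}] every $o\in K$ admits some $\hat o\subset o$;
\item[\textbf{G2}] every $o^\perp$ is non-empty, and any two of its elements are joined by a path with supports in $o^\perp$;
\item[\textbf{G3}] every pair $a\perp b$ is part of a triad;
\item[\textbf{G4}] any two elements of $K$ are joined by a path, unique up to homotopy.
\end{itemize}
These follow from the axioms \textbf{K1}--\textbf{K7} of \cite{CRV24}:
\textbf{G1} is part of \textbf{K1}; \textbf{G3} and $o^\perp\neq\emptyset$ come from \textbf{K4};
the rest is \textbf{K6} and \textbf{K7}.

\subsection{Local algebras and duality}

The net $\mA_K$ assigns to each $o\in K$ a von Neumann algebra $\mA(o)$ on a fixed Hilbert space $\mH$.
The assignment preserves inclusions, and $\mA(o)$ commutes with $\mA(a)$ when $o\perp a$.
A unitary representation $U$ of $\mP$ gives maps $\alpha_\lambda:=\mathrm{ad}\,U(\lambda)$ with $\alpha_\lambda(\mA(o))=\mA(\lambda o)$.
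Writing $\mR$ for the von Neumann algebra generated by all the $\mA(o)$, we require
\begin{itemize}
\item the \emph{Borchers property}: if $\hat o\subset o$, each non-zero projection of $\mA(\hat o)$ is the range projection of an isometry of $\mA(o)$;
\item \emph{relative Haag duality}: $\mA(o)=\mR\cap\bigcap_{a\perp o}\mA(a)'$ for all $o\in K$.
\end{itemize}
We do not need $\mR$ to be a factor. The next lemma isolates an argument used in \cite{CRV24}.

\begin{lem}\label{loc}
Let $o\in K$ and let $T_c\in\mR$ be given for $c\perp o$.
Suppose that $T_c=T_{c'}$ and $T_c\in\mA(c')'$ whenever $o,c,c'$ is a triad.
Then $T_c$ is independent of $c$ and lies in $\mA(o)$.
\end{lem}
\begin{proof}
If $c_1,c_2\subseteq c\perp o$, choose a triad $o,c,c'$; then $T_{c_1}=T_{c'}=T_{c_2}$.
So $T_c$ is constant by \textbf{G2}. By \textbf{G3} it commutes with $\mA(c')$ for every $c'\perp o$, and duality applies.
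\end{proof}

\section{Covariant cohomology and conjugate charges}\label{coc}

We first describe covariant 1-cocycles, and show that a cocycle can be built from its values on causally disjoint pairs.
We then construct the tensor product and the symmetry, and finally the conjugates.

\subsection{Covariant 1-cocycles and their category}

A \emph{Roberts 1-cocycle} is a field of unitaries $X_{(a,b;o)}\in\mA(o)$ with
$X_{(a,b;o_0)}X_{(b,c;o_2)}=X_{(a,c;o_1)}$ on every 2-simplex.
Its product along a path from $b$ to $a$ is homotopy invariant,
so by \textbf{G4} it defines a unitary $X_{ab}\in\mR$ for all $a,b\in K$. We have
\begin{equation}\label{rules}
\begin{gathered}
X_{ab}X_{bc}=X_{ac}\,,\qquad X_{ab}^*=X_{ba}\,,\\
X_{ab}\in\mA(o)\ \text{ if } a,b\subseteq o\,,\qquad
X_{ab}\in\mA(c)'\ \text{ if } a,b\perp c\,,
\end{gathered}
\end{equation}
where the last rule follows by taking the path in $c^\perp$. These rules will be used without mention.

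An \emph{arrow} $t\in(X,Y)$ is a field $t_a\in\mA(a)$ with $t_aX_{ab}=Y_{ab}t_b$ for all $a,b$.
It suffices to check this on 1-simplices.
It also suffices to check it for $a\perp b$, because the two ends of a 1-simplex are disjoint from a common region.
With pointwise operations, and the norm $\|t_a\|$, which does not depend on $a$, Roberts 1-cocycles form a $\mathrm C^*$-category.
Each $\lambda\in\mP$ acts on it by the $*$-functor
\[
X^\lambda_{ab}:=\alpha_\lambda^{-1}(X_{\lambda a,\lambda b})\,,\qquad t^\lambda_a:=\alpha_\lambda^{-1}(t_{\lambda a})\,,
\]
with $(X^\sigma)^\lambda=X^{\sigma\lambda}$ and $(t^\sigma)^\lambda=t^{\sigma\lambda}$.

\begin{defn}[\cite{CRV24}]
A \textbf{covariant 1-cocycle} is a field of unitaries $X_{(a,b;o)}(\lambda)\in\mA(o)$, $\lambda\in\mP$, such that on every 2-simplex
\begin{equation}\label{cov}
X_{(a,c;o_1)}(\sigma\lambda)=\alpha_\lambda^{-1}\big(X_{(\lambda a,\lambda b;\lambda o_0)}(\sigma)\big)\,X_{(b,c;o_2)}(\lambda)\,.
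\end{equation}
A \textbf{covariant arrow} $t\in(X,Y)_{\mathrm c}$ is a field $t_a\in\mA(a)$ with
$t^\lambda_a\,X_{(a,b;o)}(\lambda)=Y_{(a,b;o)}(\lambda)\,t_b$.
The resulting $\mathrm C^*$-category is $\Zc$.
\end{defn}

These are just the equivariant objects for the above action; compare \cite[Proposition 2.2]{CRV26}.

\begin{lem}\label{pairs}
The formula $X_{(a,b;o)}(\lambda)=u_X(\lambda)_aX_{ab}$ identifies covariant 1-cocycles with
Roberts 1-cocycles $X$ equipped with unitary arrows $u_X(\lambda)\in(X,X^\lambda)$ such that
\begin{equation}\label{u}
u_X(\sigma\lambda)=u_X(\sigma)^\lambda\,u_X(\lambda)\,.
\end{equation}
The covariant arrows are the $t\in(X,Y)$ with $t^\lambda u_X(\lambda)=u_Y(\lambda)t$ for all $\lambda$.
\end{lem}
\begin{proof}
At $\lambda=1$ a covariant 1-cocycle is a Roberts 1-cocycle. Put $u_X(\lambda)_a:=X_{(a,a;a)}(\lambda)$.
Taking in \eqref{cov} one factor on a 1-simplex of this form, and the other at the identity of $\mP$, gives
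\[
X_{(a,b;o)}(\lambda)=u_X(\lambda)_aX_{ab}=X^\lambda_{ab}\,u_X(\lambda)_b\,.
\]
Taking both factors on $(a,a;a)$ gives \eqref{u}. Conversely, given $X$ and $u_X$, the right side of \eqref{cov} is
$u_X(\sigma)^\lambda_aX^\lambda_{ab}\,u_X(\lambda)_bX_{bc}=u_X(\sigma\lambda)_aX_{ac}$.
The claim on arrows follows by substitution.
\end{proof}

\subsection{Cocycles from causally disjoint pairs}

Formula \eqref{i:3} is given only for $a\perp b$, and at first it need not produce unitaries.
The next lemma deals with both points. Its use of the Borchers property is taken from Roberts' construction of subobjects \cite{Rob90}.

\begin{lem}\label{glue}
Let non-zero operators $Z_{ab}\in\mR$ be given for $a\perp b$, and suppose that for every triad $a,b,c$
\[
Z_{ab}^*=Z_{ba}\,,\qquad Z_{ab}Z_{bc}=Z_{ac}\,,\qquad Z_{ab}\in\mA(c)'\,.
\]
Then there are a Roberts 1-cocycle $Y$ and isometries $w_a\in\mA(a)$ such that $Z_{ab}=w_aY_{ab}w_b^*$ for all $a\perp b$.
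\end{lem}
\begin{proof}
If $a,b\subseteq o$ and $o,c,c'$ is a triad, then $Z_{ac}Z_{cb}=Z_{ac'}Z_{c'c}Z_{cb}=Z_{ac'}Z_{c'b}$. By Lemma \ref{loc},
\[
Z_{(a,b;o)}:=Z_{ac}Z_{cb}\,,\qquad c\perp o\,,
\]
is a well-defined element of $\mA(o)$. Put $e_a:=Z_{(a,a;a)}$.
For a triad $a,b,c$ we have $e_aZ_{ab}=Z_{ac}Z_{ca}Z_{ab}=Z_{ab}$.
Hence $e_a=Z_{ab}Z_{ab}^*$ is a non-zero projection, and $Z_{ab}$ is a partial isometry from $e_b$ to $e_a$.
The same is then true of $Z_{(a,b;o)}$.

Choose $\hat a\subset a$ and an isometry $v\in\mA(a)$ with $vv^*=e_{\hat a}$.
Then $w_a:=Z_{(a,\hat a;a)}v\in\mA(a)$ is an isometry with range projection $e_a$.
For fixed $c$, the unitaries $w_a^*Z_{ac}Z_{cb}w_b$, with $a,b\perp c$, satisfy the cocycle law.
Therefore $Y_{(a,b;o)}:=w_a^*Z_{(a,b;o)}w_b$ is a Roberts 1-cocycle, and multiplying along a path in $c^\perp$ gives
$Y_{ab}=w_a^*Z_{ac}Z_{cb}w_b$ for all $a,b\perp c$.
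For a triad this reads $Y_{ab}=w_a^*Z_{ab}w_b$, and the claim follows.
\end{proof}

In particular, if $P\in(X,X)$ is a non-zero projection, the choice $Z_{ab}=P_aX_{ab}$ shows that
$P_a$ is the range projection of an isometry of $\mA(a)$.

\subsection{Tensor structure}

Let $X$ be a Roberts 1-cocycle. For $a,b\subseteq o$ and $A\in\mA(o)$ set
\[
\rho^X_{ab}(A):=X_{ac}\,A\,X_{cb}\,,\qquad c\perp o\,.
\]
This is independent of $c$, since $X_{cc'}$ commutes with $A$ for $c,c'\perp o$, and it lies in $\mA(o)$ by Lemma \ref{loc}.
For $a=b=o$ we obtain an endomorphism $\rho^X_a$ of $\mA(a)$.
If $t\in(X,X')$ and $A\in\mA(a)$, then $t_c$ commutes with $A$, whence
\begin{equation}\label{t:1}
t_a\,\rho^X_a(A)=\rho^{X'}_a(A)\,t_a\,.
\end{equation}
For $t\in(X,X')$ and $s\in(Y,Y')$, the tensor product is defined by
\begin{equation}\label{t:2}
(X\otimes Y)_{(a,b;o)}:=\rho^X_{ab}(Y_{ab})\,,\qquad (t\otimes s)_a:=t_a\,\rho^X_a(s_a)\,.
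\end{equation}

\begin{prop}\label{tens}
With \eqref{t:2}, Roberts 1-cocycles form a strict tensor $\mathrm C^*$-category with unit $I_{ab}=1$.
Moreover $\rho^{X\otimes Y}_{ab}=\rho^X_{ab}\circ\rho^Y_{ab}$.
\end{prop}
\begin{proof}
For fixed $c$ the unitaries $X_{ac}Y_{ab}X_{cb}$ satisfy the cocycle law in $a,b$. So $X\otimes Y$ is a Roberts 1-cocycle, and
\begin{equation}\label{t:3}
(X\otimes Y)_{ab}=X_{ac}Y_{ab}X_{cb}\,,\qquad (t\otimes s)_a=X'_{ac}\,t_cs_a\,X_{ca}\,,\qquad a,b\perp c\,,
\end{equation}
the first formula being obtained by multiplying along a path in $c^\perp$.
Here $t_c$ commutes with $Y'_{ab}$, so $t\otimes s$ is an arrow.
It also commutes with $\mA(a)$, so $\otimes$ respects composition and adjoints. Clearly $I$ is a unit.
Finally, for $a,b\subseteq o$, $A\in\mA(o)$ and a triad $o,c,c'$, formula \eqref{t:3} gives
\[
\rho^{X\otimes Y}_{ab}(A)=X_{ac'}Y_{ac}X_{c'c}\,A\,X_{cc'}Y_{cb}X_{c'b}=\rho^X_{ab}\big(\rho^Y_{ab}(A)\big)\,.
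\]
In view of \eqref{t:2}, this yields associativity on objects and on arrows.
\end{proof}

\subsection{Permutation symmetry}

For a triad $a,b,c$ define
\begin{equation}\label{s:1}
\eps(X,Y)_a:=Y_{ac}X_{ab}Y_{ca}X_{ba}\,.
\end{equation}
This is the operator of \cite{CRV24}, computed with one path constant and the other running from $a$ to $b$ in $c^\perp$.

\begin{prop}\label{sym}
Formula \eqref{s:1} is independent of $b,c$ and defines a permutation symmetry. That is,
$\eps(X,Y)\in(X\otimes Y,Y\otimes X)$ is unitary and natural in $X$ and $Y$, $\eps(X,Y)^*=\eps(Y,X)$, and
\begin{equation}\label{s:2}
\eps(X,Y\otimes Z)=(1_Y\otimes\eps(X,Z))\,(\eps(X,Y)\otimes 1_Z)\,.
\end{equation}
\end{prop}
\begin{proof}
By \eqref{t:3},
\begin{equation}\label{s:3}
\eps(X,Y)_a=(Y\otimes X)_{ab}\,Y_{ba}X_{ba}=Y_{ac}X_{ac}\,(X\otimes Y)_{ca}\,.
\end{equation}
The first expression does not involve $c$, and the second does not involve $b$.
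If $b_1,b_2\subseteq b\perp a$, a single $c\perp a,b$ serves for both $b_1$ and $b_2$. So independence follows from \textbf{G2}.
Exchanging $b$ and $c$ in \eqref{s:1} gives $\eps(X,Y)^*=\eps(Y,X)$.

If $A\in\mA(b)$, both $A$ and $X_{ba}AX_{ab}=\rho^X_b(A)$ lie in $\mA(b)$ and so commute with $Y_{ac}$.
Hence \eqref{s:1} commutes with $A$. As $b\perp a$ is arbitrary, $\eps(X,Y)_a\in\mA(a)$ by duality.

Given a 1-simplex $(a,a';o)$, fix a triad $o,b,c$ and put $S_a:=X_{ab}Y_{ac}$, $T_a:=Y_{ac}X_{ab}$.
Define $S',T'$ likewise from $X',Y'$. Then $\eps(X,Y)_a=T_aS_a^*$, and \eqref{t:3} becomes
\begin{align*}
(X\otimes Y)_{aa'}&=S_aS_{a'}^*\,, & (t\otimes s)_a&=S'_a\,t_bs_c\,S_a^*\,,\\
(Y\otimes X)_{aa'}&=T_aT_{a'}^*\,, & (s\otimes t)_a&=T'_a\,t_bs_c\,T_a^*\,.
\end{align*}
The left column shows that $\eps(X,Y)$ is an arrow, and the right column that it is natural.
Lastly, by \eqref{s:3} and \eqref{t:3},
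\begin{align*}
\eps(X,Y\otimes Z)_a&=(Y\otimes Z\otimes X)_{ab}(Y\otimes Z)_{ba}X_{ba}
=Y_{ac}\,(Z\otimes X)_{ab}Z_{ba}\,Y_{ca}X_{ba}\\
&=Y_{ac}\,\eps(X,Z)_a\,X_{ab}Y_{ca}X_{ba}=\rho^Y_a\big(\eps(X,Z)_a\big)\,\eps(X,Y)_a\,.\qedhere
\end{align*}
\end{proof}

Since $\mP$ maps triads to triads, the functors $X\mapsto X^\lambda$ preserve $\otimes$ and $\eps$.
For covariant $X,Y$ we may therefore set $u_{X\otimes Y}(\lambda):=u_X(\lambda)\otimes u_Y(\lambda)$. Explicitly,
\[
(X\otimes Y)_{(a,b;o)}(\lambda)=X_{(a,b;o)}(\lambda)\,\rho^X_{bb}\big(Y_{(a,b;o)}(\lambda)\big)\,,
\]
which is the product of \cite{CRV24}.
By Lemma \ref{pairs}, tensor products of covariant arrows are covariant, and $\eps(X,Y)$ is covariant because it is natural.
Thus $\Zc$ is a symmetric tensor $\mathrm C^*$-category.

\subsection{Statistics and conjugation}\label{con}

A \emph{conjugate} of an object $X$ is an object $\bar X$ with arrows $r\in(I,\bar X\otimes X)$ and $\bar r\in(I,X\otimes\bar X)$ such that
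\begin{equation}\label{ceq}
(\bar r^*\otimes 1_X)(1_X\otimes r)=1_X\,,\qquad (r^*\otimes 1_{\bar X})(1_{\bar X}\otimes\bar r)=1_{\bar X}\,.
\end{equation}
For a conjugate in $\Zc$, the cocycle $\bar X$ and both arrows must be covariant.
A \emph{left inverse} of $X\in\Zc$ is a family of linear maps $\phi:(X\otimes Y,X\otimes Z)_{\mathrm c}\to(Y,Z)_{\mathrm c}$ with
\[
\phi(t\otimes 1)=\phi(t)\otimes 1\,,\qquad \phi\big((1_X\otimes s)\,t\,(1_X\otimes s')\big)=s\,\phi(t)\,s'\,.
\]

\begin{defn}[\cite{CRV24}]
A left inverse is \textbf{standard} if it preserves positivity, $\phi(1_X)=1_I$, and $\phi(\eps(X,X))^2=\mu^2 1_X$ for some $\mu>0$.
An object that has one is said to have \textbf{finite statistics}. These objects form the full subcategory $\Zf$.
\end{defn}

From now on we write $\eps:=\eps(X,X)$ and $\rho_a:=\rho^X_a$.
The next lemma is the only place where the hypothesis of finite statistics is used.
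The sign in \eqref{i:2} is replaced by an arrow $\theta$, so that $X$ need not be irreducible.

\begin{lem}\label{key}
Let $X\in\Zf$. There are a self-adjoint unitary $\theta\in(X,X)_{\mathrm c}$, an integer $d\geq1$
and operators $q_a\in\mA(a)$ such that $q_a^*q_a=d\,1$ and
\begin{equation}\label{k:1}
\rho_a(q_a^*)\,\eps_a\,\rho_a(q_a)=\theta_a\,,\qquad a\in K\,.
\end{equation}
\end{lem}
\begin{proof}
Let $\phi$ be standard. As $\eps=\eps^*$ and $\phi$ is positive, $\theta:=\mu^{-1}\phi(\eps)$ is a self-adjoint unitary.
Let $\chi=\pm1$ be a point of its spectrum and $E:=(1_X+\chi\theta)/2$ the corresponding projection.

The arrows $-\chi\,(1\otimes\eps\otimes 1)$, acting on adjacent factors of $X^{\otimes n}$,
define a unitary representation of the symmetric group that commutes with $E^{\otimes n}$.
Let $P_n$ be the product of $E^{\otimes n}$ with the average of this representation.
It is a covariant projection, with $P_1=E$ and $P_n\leq E\otimes1$.
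Among the permutations of $n+1$ letters, $n!$ fix the first letter, and the other $n\cdot n!$ form the double coset of $(1\,2)$. Hence
\begin{align}
(n+1)P_{n+1}&=(E\otimes P_n)\,(1-n\chi\,\eps\otimes1)\,(E\otimes P_n)\notag\\
&=E\otimes P_n-n\chi\,(1_X\otimes P_n)(\eps\otimes1)(1_X\otimes P_n)\,,\label{rec}
\end{align}
where the second line uses $(E\otimes1)\eps(E\otimes1)=(1\otimes E)\eps(1\otimes E)$.
Now apply $\phi$. Since $E\otimes P_n\leq1_X\otimes P_n$ and $\chi(\theta\otimes1)P_n=P_n$, we get
\[
0\leq(n+1)\,\phi(P_{n+1})\leq(1-n\mu)P_n\,.
\]
So $P_n=0$ for $n>1/\mu$. Let $d_\chi$ be the largest $n$ with $P_n\neq0$.

Fix $a$. By Lemma \ref{glue} there is an isometry $v_\chi\in\mA(a)$ with range projection $(P_{d_\chi})_a$.
Evaluate \eqref{rec} at $a$ for $n=d_\chi$, where its left side vanishes, and compress by $\rho_a(v_\chi)$.
As $E_a$ commutes with the image of $\rho_a$ by \eqref{t:1}, this gives
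\[
d_\chi\,\rho_a(v_\chi^*)\,\eps_a\,\rho_a(v_\chi)=\chi E_a\,.
\]
If both signs occur, then $v_+^*v_-=0$, because $v_\chi v_\chi^*\leq E_a$.
Also $\eps_a$ commutes with the image of $\rho_a^2$, again by \eqref{t:1}. Therefore
$q_a:=\sum_\chi d_\chi^{1/2}\rho_a(v_\chi)\,v_\chi$ has the required properties, with $d=\sum_\chi d_\chi$.
\end{proof}

Let $a,b,c$ be a triad. Inserting $\rho_a(q_a^*)=X_{ac}q_a^*X_{ca}$, $\rho_a(q_a)=X_{ab}q_aX_{ba}$ and \eqref{s:1}
into \eqref{k:1}, we obtain the identity announced in the Introduction:
\begin{equation}\label{k:2}
q_a^*\,X_{ab}X_{ca}\,q_a=\theta_cX_{cb}=X_{cb}\theta_b\,.
\end{equation}

\begin{prop}\label{conj}
Let $X,\theta,d$ be as in Lemma \ref{key}. Then $X$ has a conjugate $\bar X$ in the category of Roberts 1-cocycles, with
$\bar r^*\bar r=d\,1_I$, $r=\eps(X,\bar X)(\theta\otimes1_{\bar X})\bar r$ and
\begin{equation}\label{c:0}
\bar X_{ab}=\bar r_b^*\,X_{ba}\theta_a\,\bar r_a\,,\qquad a\perp b\,.
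\end{equation}
\end{prop}
\begin{proof}
Throughout, $a,b,c$ is an arbitrary triad.

\emph{The cocycle.} Put $Z_{ab}:=q_b^*X_{ba}\theta_aq_a$. Then $Z_{ab}^*=Z_{ba}$ and $Z_{ab}\in\mA(c)'$.
As $\theta_aq_a$ commutes with $X_{cb}q_b$, identity \eqref{k:2} gives
\begin{equation}\label{c:1}
Z_{ab}\,X_{cb}q_b=(q_b^*X_{ba}X_{cb}q_b)\,\theta_aq_a=X_{ca}q_a\,.
\end{equation}
In particular $Z_{ab}\neq0$. Multiplying on the left by $q_c^*\theta_c$, which commutes with $Z_{ab}$, we find $Z_{ab}Z_{bc}=Z_{ac}$.
Lemma \ref{glue} now provides a Roberts 1-cocycle $\bar X$ and isometries $w_a\in\mA(a)$ with $Z_{ab}=w_a\bar X_{ab}w_b^*$.

\emph{The arrows.} Put $\bar r_a:=\rho_a(w_a^*)q_a\in\mA(a)$. By \eqref{c:1} we have $w_aw_a^*X_{ca}q_a=X_{ca}q_a$. This means that
\[
q_a=\rho_a(w_a)\,\bar r_a\,,\qquad\text{that is,}\qquad X_{ca}q_a=w_aX_{ca}\bar r_a\quad(c\perp a)\,.
\]
Thus $\bar r_a^*\bar r_a=d\,1$. Since $\eps_a$ commutes with $\rho_a^2(w_a)$, the field $\bar r$ also satisfies \eqref{k:1}, and hence \eqref{k:2}.
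Substituting for $q_a$ and $q_b$ in the definition of $Z_{ab}$ gives
$Z_{ab}=w_a(\bar r_b^*X_{ba}\theta_a\bar r_a)w_b^*$, which proves \eqref{c:0}. Substituting in \eqref{c:1} gives
\begin{equation}\label{c:2}
\bar X_{ab}\,X_{cb}\bar r_b=X_{ca}\bar r_a\,.
\end{equation}
By \eqref{t:3} this says $(X\otimes\bar X)_{ab}\bar r_b=\bar r_a$, so $\bar r\in(I,X\otimes\bar X)$.
Define $r\in(I,\bar X\otimes X)$ as in the statement. By \eqref{s:1} and \eqref{c:2},
\[
r_a=\bar X_{ac}X_{ab}\,\theta_b\,(\bar X_{ca}X_{ba}\bar r_a)=\bar X_{ac}\,\theta_aX_{ac}\,\bar r_c\,.
\]

\emph{The conjugate equations.} The adjoint of \eqref{c:2}, with the triad permuted, is $\bar r_a^*X_{ab}\bar X_{ac}=\bar r_c^*X_{cb}$.
Using this and \eqref{k:2} in the first line below, and \eqref{c:0} in the second, we get
\begin{align*}
\bar r_a^*\,\rho^X_a(r_a)&=\bar r_a^*X_{ab}\,r_a\,X_{ba}=\theta_a\,(\bar r_c^*X_{cb}X_{ac}\bar r_c)\,X_{ba}=\theta_a^2\,X_{ab}X_{ba}=1\,,\\
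r_a^*\,\rho^{\bar X}_a(\bar r_a)&=r_a^*\bar X_{ac}\,\bar r_a\,\bar X_{ca}=(\bar r_c^*X_{ca}\theta_a\bar r_a)\,\bar X_{ca}=\bar X_{ac}\bar X_{ca}=1\,.
\end{align*}
These are the equations \eqref{ceq}.
\end{proof}

It remains to show that $\bar X$ is covariant and has finite statistics. Both facts are formal consequences of \eqref{ceq}.

\begin{thm}\label{main}
Under the hypotheses of \S\ref{obs}, the category $\Zf$ has conjugates:
every covariant 1-cocycle with finite statistics has a conjugate in $\Zc$, and this conjugate has finite statistics.
\end{thm}
\begin{proof}
Take $\bar X,r,\bar r$ from Proposition \ref{conj}. By \eqref{ceq}, for every Roberts 1-cocycle $Y$ the map
\begin{equation}\label{frob}
(\bar X,Y)\ni t\longmapsto(1_X\otimes t)\,\bar r\in(I,X\otimes Y)
\end{equation}
is bijective, with inverse $s\mapsto(r^*\otimes1_Y)(1_{\bar X}\otimes s)$.

\emph{Covariance.} Write $u=u_X(\lambda)$. By \eqref{frob} there is a unique $\bar u=\bar u(\lambda)\in(\bar X,\bar X^\lambda)$ with
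\begin{equation}\label{ubar}
(u\otimes\bar u)\,\bar r=\bar r^\lambda\,.
\end{equation}
The arrow $\bar u(\sigma)^\lambda\bar u(\lambda)$ satisfies the equation that defines $\bar u(\sigma\lambda)$, so \eqref{u} holds for $\bar u$.
Since $\eps(X,\bar X)$ is natural and $\theta$ is covariant, \eqref{ubar} implies $(\bar u\otimes u)\,r=r^\lambda$.
Now $r^\lambda,\bar r^\lambda$ solve \eqref{ceq} for $X^\lambda$, and so
\[
1=\big((r^\lambda)^*\otimes1\big)(1\otimes\bar r^\lambda)
=(r^*\otimes1)(\bar u^*\otimes u^*u\otimes\bar u)(1\otimes\bar r)=\bar u\,\bar u^*\,.
\]
The bijection \eqref{frob} for $X^\lambda$ gives an arrow $t$ with $(u^*\otimes t)\bar r^\lambda=\bar r$.
Then $(1_X\otimes t\bar u)\bar r=\bar r$, so $t\bar u=1$. Hence $\bar u$ is unitary.
By Lemma \ref{pairs}, $u_{\bar X}:=\bar u$ makes $\bar X$ a covariant 1-cocycle, and $r,\bar r$ covariant arrows.

\emph{Statistics.} The maps $\bar\phi(t):=d^{-1}(\bar r^*\otimes1)(1_X\otimes t)(\bar r\otimes1)$
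form a positive left inverse of $\bar X$ with $\bar\phi(1_{\bar X})=1_I$.
Naturality, \eqref{s:2} and the definition of $r$ give
\begin{gather*}
(1_X\otimes\eps(\bar X,\bar X))(\bar r\otimes1_{\bar X})=(\eps(\bar X,X)\otimes1_{\bar X})(1_{\bar X}\otimes\bar r)\,,\\
\bar r^*\,\eps(\bar X,X)=r^*\,(1_{\bar X}\otimes\theta)\,.
\end{gather*}
Therefore $\bar\theta:=d\,\bar\phi(\eps(\bar X,\bar X))=(r^*\otimes1)\big(1_{\bar X}\otimes(\theta\otimes1)\bar r\big)$.
By \eqref{frob} this means $(1_X\otimes\bar\theta)\bar r=(\theta\otimes1)\bar r$.
Applying this twice gives $(1_X\otimes\bar\theta^2)\bar r=\bar r$, so $\bar\theta^2=1$ and $\bar\phi$ is standard.
\end{proof}

\begin{rem}
The closure properties of $\Zf$ played no part in the proof, and can be obtained afterwards.
If $\phi,\psi$ are standard left inverses of $X,Y$, then $\phi$ sends $\eps(X\otimes Y,X\otimes Y)$ to
$1_Y\otimes\phi(\eps(X,X))\otimes1_Y$ times the exchange of the two copies of $Y$,
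and $\psi$ sends this to $\phi(\eps(X,X))\otimes\psi(\eps(Y,Y))$.
So $\psi\circ\phi$ is standard, and $\Zf$ is a tensor subcategory.
Suppose further that $\mR$ is a factor and the local algebras are non-trivial.
Then $I$ is irreducible, and the Borchers property provides subobjects and direct sums in $\Zc$.
In any such symmetric category, the objects with conjugates are stable under these operations,
are finite sums of irreducibles, and have finite statistics \cite{LR97}, \cite[Appendix A]{Ruz05}.
By Theorem \ref{main} they are exactly the objects of $\Zf$.
\end{rem}

\section{Conclusions and outlook}\label{concl}

The existence of conjugates rests on the identity \eqref{k:2}.
Finite statistics serves only to produce a solution of it, and from there the argument is the same for every statistical dimension.
No step involves more than three mutually disjoint regions.
Factoriality and the causal completeness of the regions, both assumed in \cite{CRV24}, were not used.
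Nor were inverses in $\mP$, so the proof also covers a unitarily implemented semigroup with identity,
provided that $\alpha_\lambda(\mA(o))=\mA(\lambda o)$.

\medskip

Simple connectedness, on the other hand, is used from the start, in the definition of $X_{ab}$.
Without it the transporters depend on a homotopy class of paths, as in \cite{CRV26}.
We have not investigated whether \eqref{c:0} has a path-dependent version in that setting,
or whether a substitute for \eqref{k:2} exists under braid group statistics.

\end{document}
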